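\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{mainthm}{Theorems~\ref{thrm:pos} and~\ref{thrm:neg}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defeq}{:=}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}

\begin{document}

\title{The BNSR-invariants of the Houghton groups, simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zaremsky's computation of the BNSR-invariants $\Sigma^k(H_n)$ of the Houghton groups $H_n$, covering both the positive and the negative half. The invariants can be read off from the superlevel sets of a character on Brown's poset, even though the action on this poset is not cocompact. The negative half then follows from an explicit retraction of these sets onto the boundary of a cube. No $\CAT(0)$ geometry or nerve lemma is used.
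\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^k(G)$ of a group $G$ \cite{bieri87,bieri88} are sets of character classes that govern the finiteness properties of the subgroups above $[G,G]$. For the Houghton groups $H_n$ they were determined by Zaremsky in two papers \cite{zaremsky17,zaremsky20}. His method was later adapted to surface Houghton groups by Torgerson and West \cite{torgerson25}, and Hill, Kwak, Udall and West obtained the same answer for graph Houghton groups \cite{hill25}. Here we give a simpler proof of the whole computation for $H_n$. The integer $m(\chi)$ in the statement is defined in Section~\ref{sec:chars}.

\begin{mainthm}
Every non-zero character $\chi$ of $H_n$ satisfies $[\chi]\in\Sigma^{m(\chi)-1}(H_n)\setminus\Sigma^{m(\chi)}(H_n)$.
\end{mainthm}

Zaremsky works in a cocompact part of Lee's $\CAT(0)$ cube complex \cite{lee12}. The positive half \cite{zaremsky17} analyzes ascending links there for a lexicographic Morse function. The negative half \cite{zaremsky20} covers a superlevel set using convex subcomplexes called blankets, proves that all non-empty intersections in the cover are highly connected, and passes a cycle through a strong Nerve Lemma. It uses the link analysis of the positive half twice.

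Our proof begins by discarding cocompactness. On Brown's poset \cite{brown87}, a suitably normalized character is order-reversing, so its superlevel sets are closed downward. Hence Brown's argument for the finiteness properties of $H_n$ applies to each superlevel set as it stands, and lets us replace the cocompact part by the whole poset. There both halves are easy, and independent of each other. For the negative half we write down a sphere and a retraction onto it. For the positive half we forget the rays that the character does not involve, and reuse Brown's description of the descending links.

The poset and Lemmas~\ref{lem:links} and~\ref{lem:action} are essentially Brown's, and we include proofs. Two further ideas have precursors in \cite[Section~4]{zaremsky20}: downward closure is used there for blankets, and our sphere is a counterpart of the sphere found there in the nerve. It can also be viewed as the boundary of a box in a product of trees, which is a familiar obstruction in this subject (compare \cite{bux04}, and see \cite{lee12,button26} for the geometry of $H_n$). What we add is the reduction to the whole poset and the direct arguments that it permits. No result of \cite{zaremsky17,zaremsky20} is assumed.

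Section~\ref{sec:background} contains general background, and Section~\ref{sec:chars} describes the characters and states the two theorems. In Section~\ref{sec:cpx} we set up the posets and make the reduction. The theorems are proved in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

We first fix conventions for the groups and the invariants, and then give the two topological lemmas we need.

\subsection{Houghton groups}

Write $\N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$ and $\Omega\defeq[n]\times\N$, and call $\{i\}\times\N$ the \emph{$i$th ray}. The \emph{Houghton group} $H_n$ \cite{houghton79} consists of the permutations $\eta$ of $\Omega$ for which there are integers $\chi_1(\eta),\dots,\chi_n(\eta)$ with
\[
\eta(i,x)=(i,x+\chi_i(\eta))\quad\text{for all $i$ and all large $x$.}
\]
Our permutations and group actions are on the left, mirroring the conventions of \cite{zaremsky17,zaremsky20}. Since $H_1$ has no non-zero characters, we assume $n\ge2$.

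\subsection{BNSR-invariants}

A \emph{character} of $G$ is a homomorphism $\chi\colon G\to\R$, and for $\chi\neq0$ we denote by $[\chi]$ the set of its positive multiples. We use the same definition of the invariants as \cite{zaremsky20}.

\begin{definition}[BNSR-invariant]\label{def:bnsr}
Let $G$ act properly and cocompactly on a $(k-1)$-connected CW-complex $Y$. Given a character $\chi\ne0$, let $h\colon Y\to\R$ be continuous with $h(gy)=\chi(g)+h(y)$ for all $g\in G$ and $y\in Y$. Let $Y^{t\le h}$ be the full subcomplex on the vertices where $h\ge t$. Then $[\chi]\in\Sigma^k(G)$ if and only if $(Y^{t\le h})_{t\in\R}$ is \emph{essentially $(k-1)$-connected}: for each $t$ there is an $s\le t$ such that every map $S^j\to Y^{t\le h}$ with $j\le k-1$ is null-homotopic in $Y^{s\le h}$.
\end{definition}

It is standard that this does not depend on $Y$ or $h$. By convention $\Sigma^0(G)$ contains every $[\chi]$.

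\subsection{Morse theory}

We identify a poset $Q$ with its order complex. We write $Q_{<y}$ for $\{x\in Q\mid x<y\}$, and use superscripts such as $Q^{h\le c}$ for subposets cut out by a function. If $Q$ is non-empty and \emph{directed}, meaning that finite subsets have upper bounds, then every finite subcomplex lies in a cone, so $Q$ is contractible.

\begin{cit}\cite[1.3]{quillen78}\label{cit:homotopy}
Order-preserving maps $g,g'\colon Q\to Q'$ with $g(x)\le g'(x)$ for all $x\in Q$ are homotopic.
\end{cit}

Recall that if $X'$ arises from $X$ by coning off $(r-2)$-connected subcomplexes, then the pair $(X',X)$ is $(r-1)$-connected. This gives the following form of the Morse Lemma of \cite{bestvina97}.

\begin{lemma}[Morse Lemma]\label{lem:morse}
Let $h\colon Q\to\R$ and $\delta>0$ be such that $h(y)\ge h(x)+\delta$ whenever $x<y$. If $Q_{<y}$ is $(r-2)$-connected for every $y$ with $h(y)>c$, then $Q^{h\le c}\to Q$ induces isomorphisms on $\pi_j$ for $j\le r-2$.
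\end{lemma}

\begin{proof}
Put $Q_\ell\defeq Q^{h\le c+\ell\delta}$ for $\ell\ge0$. If $y\in Q_{\ell+1}\setminus Q_\ell$, then everything below $y$ lies in $Q_\ell$ and nothing above $y$ lies in $Q_{\ell+1}$. So $Q_{\ell+1}$ arises from $Q_\ell$ by coning off these $Q_{<y}$, and $(Q_{\ell+1},Q_\ell)$ is $(r-1)$-connected. Now take the union over $\ell$.
\end{proof}

For a set $F$, possibly infinite, the \emph{chessboard complex} $\Delta(r,F)$ has vertex set $[r]\times F$. Its simplices are the non-empty sets of vertices in which no first coordinate (row) and no second coordinate (column) is repeated. The next lemma is well known; see \cite{bjorner94} for a sharper bound.

\begin{lemma}[Chessboards]\label{lem:chess}
If $r\ge1$ and $|F|\ge2r-1$, then $\Delta(r,F)$ is $(r-2)$-connected.
\end{lemma}

\begin{proof}
For $r=1$ the complex is non-empty. For $r\ge2$, fix $p\in F$ and start with the star of $(1,p)$, which is contractible. Add the vertices $(1,q)$ with $q\ne p$, and then the vertices $(i,p)$ with $i\ne1$. Within each batch no two vertices are adjacent. Each new vertex is attached along a chessboard complex with $r-1$ rows, whose set of columns is $F\setminus\{p,q\}$ in the first batch and $F\setminus\{p\}$ in the second. By induction these are $(r-3)$-connected, so the result is $(r-2)$-connected.
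\end{proof}

\section{Characters and statement of results}\label{sec:chars}

The homomorphism $(\chi_1,\dots,\chi_n)\colon H_n\to\Z^n$ maps onto the vectors with coordinate sum zero. Its kernel consists of the finitely supported permutations, which have finite order. Hence every character has the form $\chi=a_1\chi_1+\cdots+a_n\chi_n$, with the $a_i$ unique up to adding a common constant. Following \cite{zaremsky17}, let $m(\chi)$ be the number of indices $i$ with $a_i<\max\{a_1,\dots,a_n\}$.

\begin{theorem}\label{thrm:pos}
If $\chi$ is a non-zero character of $H_n$, then $[\chi]\in\Sigma^{m(\chi)-1}(H_n)$.
\end{theorem}

\begin{theorem}\label{thrm:neg}
If $\chi$ is a non-zero character of $H_n$, then $[\chi]\notin\Sigma^{m(\chi)}(H_n)$.
\end{theorem}

As the invariants are nested, these two statements determine all of them. For the consequences concerning normal subgroups of $H_n$, see \cite[Section~2]{zaremsky20}.

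From now on fix $\chi\ne0$ and put $m\defeq m(\chi)$. After subtracting the largest $a_i$ from all the coefficients and renumbering the rays, we have
\begin{equation}\label{eq:standard}
\chi=-(b_1\chi_1+\cdots+b_m\chi_m),\qquad b_1,\dots,b_m>0,\qquad 1\le m\le n-1.
\end{equation}
Set $b\defeq\min\{b_1,\dots,b_m\}$ and $B\defeq b_1+\cdots+b_m$.

\section{Complexes}\label{sec:cpx}

In this section we define posets $P_1,\dots,P_n$, and show that the invariants of $H_n$ can be computed in $P_n$.

\subsection{Posets of strings}

An \emph{$i$-string} is a sequence $\alpha=(\alpha(1),\alpha(2),\dots)$ of distinct points of $\Omega$ such that, for some $d\in\Z$, we have $\alpha(x)=(i,x+d)$ for all large $x$. We call $d$ the \emph{offset} of $\alpha$. Deleting the first $\ell\ge0$ terms gives a \emph{tail} of $\alpha$, of offset $d+\ell$. For $d\ge0$ let
\[
e_i^d\defeq\big((i,d+1),(i,d+2),\dots\big).
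\]
This has offset $d$, and it is a tail of any given $i$-string once $d$ is large.

\begin{definition}[The posets $P_r$]
For $1\le r\le n$, let $P_r$ be the set of tuples $\phi=(\phi_1,\dots,\phi_r)$ in which each $\phi_i$ is an $i$-string and no two strings share a point. Put $\phi\le\psi$ if $\psi_i$ is a tail of $\phi_i$ for every $i$. Write $\chi_i(\phi)$ for the offset of $\phi_i$. A point of $\Omega$ is \emph{free} for $\phi$ if it occurs in no $\phi_i$.
\end{definition}

A finite subset of $P_r$ has the upper bound $(e_1^d,\dots,e_r^d)$ for large $d$, so $P_r$ is contractible. If $r<n$, every element of $P_r$ has infinitely many free points. An element $\phi$ of $P_n$ has only finitely many, and we denote their number by $f(\phi)$. Note that $\phi<\psi$ in $P_n$ implies $f(\psi)\ge f(\phi)+1$. The poset $P_n$ is the poset of injective eventual translations from \cite[Section~5]{brown87}.

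\begin{lemma}[Descending links]\label{lem:links}
If $\phi\in P_r$ has at least $2r-1$ free points, then $(P_r)_{<\phi}$ is $(r-2)$-connected.
\end{lemma}

\begin{proof}
Let $F$ be the set of free points of $\phi$. An element $\psi<\phi$ is obtained by writing a finite word in the alphabet $F$ in front of each $\phi_i$, with no letter used twice overall and not all words empty. Let $c(\psi)$ be the result of shortening each non-empty word to its last letter. Then $c$ is an order-preserving retraction of $(P_r)_{<\phi}$ with $\psi\le c(\psi)$, so by Citation~\ref{cit:homotopy} it is a homotopy equivalence onto its image. This image is the set of simplices of $\Delta(r,F)$, ordered by reverse inclusion. Now apply Lemma~\ref{lem:chess}.
\end{proof}

\subsection{Reduction to the whole poset}

The group $H_n$ acts on $P_n$, with $\eta$ applied to each term of each string. This action preserves the order and $f$, and $\chi_i(\eta\phi)=\chi_i(\eta)+\chi_i(\phi)$. Let
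\[
Y\defeq P_n^{f\le2n-2}.
\]

\begin{lemma}\label{lem:action}
The complex $Y$ is $(n-2)$-connected, and $H_n$ acts on it properly and cocompactly.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:morse} and~\ref{lem:links}, since $P_n$ is contractible. The stabilizer of $\phi$ can move only the free points of $\phi$, so it is finite. If $f(\phi)=f(\psi)$, then sending each $\phi_i(x)$ to $\psi_i(x)$ and matching up the free points defines an element of $H_n$ taking $\phi$ to $\psi$. So $Y$ has finitely many orbits of vertices. Each vertex is comparable to only finitely many others in $Y$, so there are finitely many orbits of simplices.
\end{proof}

Formula~\eqref{eq:standard} defines a function $\chi$ on $P_r$ for every $r\ge m$. Its affine extension to $Y$ can serve as $h$ in Definition~\ref{def:bnsr}. Passing to tails can only raise offsets, so
\begin{equation}\label{eq:monotone}
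\phi\le\psi\quad\Longrightarrow\quad\chi(\phi)\ge\chi(\psi).
\end{equation}

\begin{lemma}[Dropping cocompactness]\label{lem:reduce}
For $k\le n-1$, we have $[\chi]\in\Sigma^k(H_n)$ if and only if $(P_n^{t\le\chi})_{t\in\R}$ is essentially $(k-1)$-connected.
\end{lemma}

\begin{proof}
Let $Q=P_n^{t\le\chi}$. By~\eqref{eq:monotone} we have $Q_{<\phi}=(P_n)_{<\phi}$ for all $\phi\in Q$, and by Lemma~\ref{lem:links} this is $(n-2)$-connected when $f(\phi)>2n-2$. The Morse Lemma with $h=f$ shows that $Y^{t\le\chi}\to P_n^{t\le\chi}$ induces isomorphisms on $\pi_j$ for $j\le n-2$. These inclusions are compatible as $t$ varies, and $Y$ computes $\Sigma^k(H_n)$ by Lemma~\ref{lem:action}.
\end{proof}

\section{The proof}\label{sec:proof}

Since $m\le n-1$, Lemma~\ref{lem:reduce} applies to both $k=m$ and $k=m-1$. We start with the negative half.

Order the set $\{+,-,*\}$ by $+<*$ and $-<*$, and let
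\[
S\defeq\{+,-,*\}^m\setminus\{(*,\dots,*)\}
\]
with the coordinatewise order. This is the poset of proper non-empty faces of an $m$-cube, so it is an $(m-1)$-sphere.

\begin{lemma}[A sphere as a retract]\label{lem:retract}
For every $s\le0$ there are order-preserving maps $\sigma\colon S\to P_n^{0\le\chi}$ and $\rho\colon P_n^{s\le\chi}\to S$ with $\rho\circ\sigma=\id_S$.
\end{lemma}

\begin{proof}
Choose $K,L\in\N$ with $-KB<s$ and $Lb\ge KB$. For each $i\le m$ put $\alpha_i^*\defeq e_i^K$, and form two more $i$-strings $\alpha_i^+$ and $\alpha_i^-$ by writing a word of length $L$ in front of $e_i^K$. As letters for these $2m$ words use the points $(n,1),\dots,(n,2mL)$, each exactly once. For $u\in S$ define
\[
\sigma(u)\defeq\big(\alpha_1^{u_1},\dots,\alpha_m^{u_m},\,e_{m+1}^{2mL},\dots,e_n^{2mL}\big).
\]
The strings are disjoint because $m<n$, and $\sigma$ preserves the order. The offset of $\alpha_i^\pm$ is $K-L$, and some $u_i$ differs from $*$, so $\chi(\sigma(u))\ge-KB+Lb\ge0$.

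Now let $\phi\in P_n^{s\le\chi}$ and $i\le m$. If $\chi_i(\phi)<K$, then $\phi_i$ has a unique tail of offset $K-1$. Define
\[
\rho_i(\phi)\defeq
\begin{cases}
*&\text{if }\chi_i(\phi)\ge K,\\
+&\text{if $\chi_i(\phi)<K$ and this tail is also a tail of $\alpha_i^+$,}\\
-&\text{otherwise.}
\end{cases}
\]
If $\phi\le\psi$, then either $\rho_i(\psi)=*$, or $\phi_i$ and $\psi_i$ have the same tail of offset $K-1$. In both cases $\rho_i(\phi)\le\rho_i(\psi)$. The $\rho_i(\phi)$ cannot all equal $*$, since that would give $\chi(\phi)\le-KB<s$. So $\rho\defeq(\rho_1,\dots,\rho_m)$ is an order-preserving map to $S$. Finally, the tails of $\alpha_i^+$ and $\alpha_i^-$ of offset $K-1$ begin with different points, so $\rho_i(\sigma(u))=u_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:neg}]
For every $s\le0$, Lemma~\ref{lem:retract} gives an $(m-1)$-sphere in $P_n^{0\le\chi}$ that is a retract of $P_n^{s\le\chi}$, and so is not null-homotopic there. By Lemma~\ref{lem:reduce}, $[\chi]\notin\Sigma^m(H_n)$.
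\end{proof}

For the positive half we first look only at the $m$ strings on which $\chi$ depends.

\begin{lemma}\label{lem:forget}
For every $t\in\R$, the poset $P_m^{t\le\chi}$ is $(m-2)$-connected.
\end{lemma}

\begin{proof}
If $\phi<\psi$ in $P_m$, then $-\chi(\psi)\ge-\chi(\phi)+b$. Since $m<n$, each $\phi\in P_m$ has infinitely many free points, so $(P_m)_{<\phi}$ is $(m-2)$-connected by Lemma~\ref{lem:links}. Apply the Morse Lemma to the contractible poset $P_m$, with $h=-\chi$ and $c=-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:pos}]
By Lemma~\ref{lem:reduce} it is enough to show that every map $\gamma\colon S^j\to P_n^{t\le\chi}$ with $0\le j\le m-2$ is null-homotopic. The image of $\gamma$ lies in a finite subposet $A$ of $P_n^{t\le\chi}$. The map $\pr\colon P_n\to P_m$ that forgets the last $n-m$ strings preserves the order and $\chi$. By Lemma~\ref{lem:forget}, $\pr\circ\gamma$ is null-homotopic in some finite subposet $A'$ of $P_m^{t\le\chi}$ containing $\pr(A)$.

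Choose $d$ so large that, for each $i>m$, the string $e_i^d$ is a tail of $\phi_i$ for all $\phi\in A$ and is disjoint from all strings of all elements of $A'$. This is possible because a string has only finitely many terms outside its own ray. Then
\[
\iota\colon A'\to P_n^{t\le\chi},\qquad\iota(\psi)\defeq(\psi_1,\dots,\psi_m,e_{m+1}^d,\dots,e_n^d)
\]
is order-preserving, and $\phi\le\iota(\pr(\phi))$ for all $\phi\in A$. By Citation~\ref{cit:homotopy}, $\gamma$ is homotopic in $P_n^{t\le\chi}$ to $\iota\circ\pr\circ\gamma$, which is null-homotopic.
\end{proof}

\end{document}
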